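\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\def\E{\mathcal E}
\def\L{\mathcal L}
\let\ul=\underline
\def\qed{\hfill$\square$\medskip}
\def\pf{\noindent{\sc Proof.} }
\def\bio{\medskip\noindent{\bf Biological interpretation.} }
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf A sharp speed limit for invasions along networks of lines with fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A population reproduces in the plane, where its diffusivity is $d$ and its invasion speed is $c_0$. It also moves, with diffusivity $D$, on an arbitrary network of roads. We determine the largest invasion speed that roads can produce. It equals $c_0$ if $D\le2d$ and $c_0D/(2\sqrt{d(D-d)})$ if $D>2d$, for every monostable, ignition or bistable reaction term. The threshold $D=2d$, found for one straight road by linearising a Fisher-KPP equation, is thus a general nonlinear law. For one straight road, we show that this threshold is optimal for each reaction term, and that it is attained for given exchange rates if and only if the front in the field is pulled.
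\end{abstract}

\section{The model}

Invasive species and epidemics often travel along roads and rivers before they spread inland. Berestycki, Roquejoffre and Rossi \cite{BRR} described this by coupling a Fisher-KPP equation in the plane, the field, with a diffusion equation on a straight line, the road. Call $d$ and $D$ the two diffusivities. They found that the road accelerates the invasion exactly when $D>2d$, and that the speed is of order $\sqrt D$ for large $D$.

Both facts come from exponential solutions of the linearised system, and so they depend on two idealisations. The road has to be straight, whereas real roads bend, branch and cross. The growth rate has to be largest at low density, whereas many species suffer from an Allee effect, and then the linearised system does not determine the speed. In this paper we drop both assumptions and ask how much roads can accelerate an invasion.

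Points of the field are denoted by $z=(x,y)$. A {\em network} $\Sigma\subset\R^2$ is a locally finite union of $C^1$ arcs meeting only at their endpoints, such that
\begin{equation}\label{density}
{\rm length}\,(\Sigma\cap B_r(z))\le\Lambda r\qquad\text{for all }z\in\R^2,\ 0<r\le1,
\end{equation}
with some constant $\Lambda$, as large as one likes. It need not be connected or periodic. The densities $u$ on the roads and $v$ in the field solve
\begin{equation}\label{sys}
\begin{cases}
\partial_tu-D\partial_{ss}u=\nu v-\mu u&\text{on }\Sigma,\ t>0,\\
\partial_tv-d\Delta v=f(v)+(\mu u-\nu v)\,\delta_\Sigma&\text{in }\R^2,\ t>0.
\end{cases}
\end{equation}
Here $d,D,\mu,\nu$ are positive constants, $s$ is the arc length and $\delta_\Sigma$ is the length measure on $\Sigma$. At the vertices, $u$ is continuous and its fluxes add up to zero. If $\Sigma$ is the $x$-axis and $v$ is even in $y$, then $(u/2,v)$ solves the half-plane system of \cite{BRR}, with $\nu/2$ in place of $\nu$. Initial data always satisfy $0\le u_0\le\nu/\mu$ and $0\le v_0\le1$.

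We assume that $f\in C^\infty([0,1])$, $f(0)=f(1)=0$, $f'(1)<0$, and that $f$ is of one of the following types, with $\theta\in(0,1)$.

\noindent$\bullet$ {\em Monostable:} $f'(0)>0$ and $f>0$ in $(0,1)$.

\noindent$\bullet$ {\em Ignition:} $f=0$ in $[0,\theta]$ and $f>0$ in $(\theta,1)$.

\noindent$\bullet$ {\em Bistable:} $f'(0)<0$, $f<0$ in $(0,\theta)$, $f>0$ in $(\theta,1)$ and $\int_0^1f>0$.

\noindent Let $c_0>0$ be the speed, minimal in the first case and unique in the other two, of a travelling front
\begin{equation}\label{front}
d\phi''+c_0\phi'+f(\phi)=0,\qquad\phi'<0,\qquad\phi(-\infty)=1,\quad\phi(+\infty)=0 .
\end{equation}
It is the spreading speed in the absence of roads \cite{AW}. The front is {\em pulled} if $c_0^2=4df'(0)$, as in the KPP case. It is {\em pushed} if $c_0^2>4df'(0)$, which includes all ignition and bistable terms. We set
\begin{equation}\label{cbar}
\bar c:=\begin{cases}c_0&\text{if }D\le2d,\\[1mm]
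\dfrac{D}{2\sqrt{d(D-d)}}\,c_0&\text{if }D>2d.\end{cases}
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
(i). The speed limit. For every network, all exchange rates $\mu,\nu$ and every compactly supported initial datum, the solution of \eqref{sys} satisfies
$$\lim_{L\to+\infty}\ \sup\big\{v(z,t)\ :\ t\ge1,\ |z|\ge\bar ct+L\big\}=0 .$$
(ii). Optimality. Let $D>2d$ and $\e>0$. There are $h,\mu,\nu>0$ and a compactly supported initial datum such that, for the parallel roads $\Sigma=\R\times h\Z$,
$$\liminf_{t\to+\infty}\ \inf_{|x|\le(\bar c-\e)t}v(x,0,t)\ge1-\e .$$
\end{theorem}

The optimal factor $\bar c/c_0$ does not depend on $f$. In particular, when $D\le2d$, no network accelerates any of these invasions.

Our second result concerns the single road $\Sigma=\R\times\{0\}$. Call a solution {\em invading} if it tends to $(\nu/\mu,1)$ locally uniformly as $t\to+\infty$. This is the case when $v_0$ is close to $1$ on a large disc (Proposition \ref{spread}). We say that the road {\em accelerates the invasion} if there is $c>c_0$ such that every invading solution tends to $(\nu/\mu,1)$ uniformly for $|x|\le ct$ and locally uniformly in $y$.

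\begin{theorem}\label{single}
Let $\Sigma=\R\times\{0\}$.

\noindent(i). Below the threshold. Let $D\le2d$. For an invading solution with compactly supported initial datum, $v\to1$ uniformly in $|z|\le ct$ if $c<c_0$, and $v\to0$ uniformly in $|z|\ge ct$ if $c>c_0$.

\noindent(ii). Above the threshold. Let $D>2d$.

\noindent$\bullet$ If the front is pulled, the road accelerates the invasion for all $\mu,\nu$.

\noindent$\bullet$ If the front is pushed, it does so when $\nu/\mu$ and $1/\mu$ are small enough.

\noindent(iii). Pushed fronts near the threshold. If the front is pushed then, for all $\mu,\nu$, there is $D_*>2d$ such that the following holds when $D\le D_*$. For every compactly supported initial datum and every $c>c_0$, $v\to0$ uniformly in $|x|\ge ct$.
\end{theorem}

For KPP terms, much is known in particular geometries: see \cite{BRR2,BRR3,HL} for one straight road, \cite{GMZ} for periodic exchanges and \cite{Du} for conical fields. The value \eqref{cbar} has appeared in that setting. Rossi, Tellini and Valdinoci \cite{RTV} obtain it by optimising the width of a strip between two roads, and it bounds the speed in Pauthier's model with nonlocal exchanges \cite{Pa}. Theorem \ref{main} shows that no other geometry does better. Outside the KPP class, Dietrich \cite{Di} and Dietrich and Roquejoffre \cite{DR} treat ignition terms in a strip, in the limit $D\to+\infty$. We know of no earlier threshold for pushed fronts, and of no earlier sharp bound for general networks.

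The upper bound comes from a weighted energy. Such energies go back to Fife and McLeod \cite{FM}, and Muratov \cite{Mu} used them to characterise speeds. An, Henderson and Ryzhik \cite{AHR} express them through the slope of the front, as we do. These functionals decrease in a moving frame, which requires translation invariance and a common diffusivity, and neither is available here. We use a different functional, in the fixed frame, and choose its weight as Davies \cite{Da} does for linear equations.

\section{The Cauchy problem}

It is convenient to put
$$m:=\nu/\mu,\qquad U:=u/m,$$
so that $(U,v)=(0,0)$ and $(1,1)$ are steady states. We extend $f$ to a smooth function on $\R$ with bounded derivatives. Let $\mathcal H:=L^2(\Sigma)\times L^2(\R^2)$ and $\mathcal V:=H^1(\Sigma)\times H^1(\R^2)$, where functions in $H^1(\Sigma)$ are continuous at the vertices. By \eqref{density}, the trace operator $H^1(\R^2)\to L^2(\Sigma)$ is bounded \cite{Ma}. System \eqref{sys} means that, for all $(\Phi,\varphi)\in\mathcal V$,
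\begin{equation}\label{weak}
\begin{split}
m\int_\Sigma(U_t\Phi+DU_s\Phi_s)&+\int_{\R^2}(v_t\varphi+d\nabla v\cdot\nabla\varphi)\\
&+\nu\int_\Sigma(U-v)(\Phi-\varphi)=\int_{\R^2}f(v)\varphi .
\end{split}
\end{equation}
Sub- and supersolutions are defined by the corresponding inequalities, for nonnegative test functions with compact support.

\begin{proposition}\label{cauchy}
(i). Bounded sub- and supersolutions that are ordered at $t=0$ remain ordered. The same is true in a subdomain, if they are also ordered on its boundary.

\noindent(ii). Each initial datum in $\mathcal H$ with values in $[0,1]$ generates a unique solution, with values in $[0,1]$. If the datum is in $\mathcal V$, then $(U,v)\in C([0,+\infty);\mathcal V)$ and $(U_t,v_t)\in L^2_{loc}((0,+\infty);\mathcal V)$.

\noindent(iii). The functions $v(\cdot,t)$, $t\ge1$, have a common modulus of continuity.
\end{proposition}

\pf For (i), let $(a,b)$ be the subsolution minus the supersolution, and test with $e^{-|z|}(a_+,b_+)$. The exchange term has the favourable sign, because $(a-b)(a_+-b_+)\ge0$, and Gronwall's lemma applies.

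The linear part of \eqref{weak} is a closed, symmetric, nonnegative form with domain $\mathcal V$, and $f$ is Lipschitz. This gives a unique solution, which lies in $C([0,T];\mathcal V)\cap H^1(0,T;\mathcal H)$ for data in $\mathcal V$. Its difference quotients in time solve linear systems with bounded coefficients and are bounded in $L^2(0,T;\mathcal H)$. Hence they are bounded in $L^2(\tau,T;\mathcal V)$ for each $\tau>0$. Together with (i), this proves (ii).

For (iii), write Duhamel's formula for $v$ on $[t-1,t]$. Both $f(v)$ and $U-v$ are bounded. By \eqref{density}, the heat kernel $G_\tau$ satisfies, for $\tau\le1$,
$$\int_\Sigma|G_\tau(z-\cdot)-G_\tau(z'-\cdot)|\le C\tau^{-1/2}\min(1,|z-z'|\tau^{-1/2}).$$
Integration in $\tau$ gives a modulus $Cr(1+|\ln r|)$.\qed

\section{The speed limit}\label{sec:limit}

Let $P$ be the slope of the front as a function of its height:
$$P(\phi(\zeta)):=-\phi'(\zeta),\qquad P(0)=P(1)=0 .$$
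Equation \eqref{front} becomes
\begin{equation}\label{P}
\Big(\frac d2P^2\Big)'=c_0P-f .
\end{equation}
We recall two facts from phase plane analysis \cite{AW,HR}. As $r\to1$, $P(r)/(1-r)$ has a positive limit. As $r\to0$, $P(r)/r$ tends to the largest root $\lambda$ of $d\lambda^2-c_0\lambda+f'(0)=0$. In particular $f/P$ is bounded, so $P$ is Lipschitz by \eqref{P}. Note that
\begin{equation}\label{alpha}
\text{the front is pushed if and only if}\quad\lambda>\alpha:=\frac{c_0}{2d}.
\end{equation}

Given a Lipschitz function $\psi$ on $\R^2$, we define
$$\E(t):=\frac d2\int_{\R^2}e^\psi\big(|\nabla v|^2+P(v)^2\big)+\frac12\int_\Sigma e^\psi\big(mDU_s^2+\nu(U-v)^2\big).$$

\begin{proposition}\label{energy}
Let the initial datum be in $\mathcal V$. Assume that $\sigma>0$ satisfies
\begin{equation}\label{eikonal}
c_0^2+d^2|\nabla\psi|^2\le2\sigma d\quad\text{a.e. in }\R^2,\qquad D\psi_s^2\le2\sigma\quad\text{a.e. on }\Sigma .
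\end{equation}
Then $\E(t)\le e^{\sigma t}\E(0)$ for all $t\ge0$.
\end{proposition}

\pf The functions $\min(\psi,n)$ also satisfy \eqref{eikonal}. By monotone convergence, we may therefore assume that $\psi$ is bounded from above. Then $e^\psi$ is bounded and Lipschitz. By Proposition \ref{cauchy}, $\E$ is continuous, and locally absolutely continuous for $t>0$. Using \eqref{P}, we find
\[\begin{split}
\E'={}&\int_{\R^2}e^\psi\big(d\nabla v\cdot\nabla v_t+(c_0P(v)-f(v))v_t\big)\\
&+\int_\Sigma e^\psi\big(mDU_sU_{st}+\nu(U-v)(U_t-v_t)\big).
\end{split}\]
We subtract \eqref{weak} with $(\Phi,\varphi)=e^\psi(U_t,v_t)$. The reaction and exchange terms cancel, leaving
\begin{equation}\label{identity}
\begin{split}
\E'={}&\int_{\R^2}e^\psi\Big(v_t\big(c_0P(v)-d\nabla v\cdot\nabla\psi\big)-v_t^2\Big)\\
&-m\int_\Sigma e^\psi\big(DU_tU_s\psi_s+U_t^2\big).
\end{split}
\end{equation}
We now use $ab-a^2\le b^2/4$, the Cauchy-Schwarz inequality and \eqref{eikonal}:
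$$\E'\le\frac14\int_{\R^2}e^\psi(c_0^2+d^2|\nabla\psi|^2)\big(P(v)^2+|\nabla v|^2\big)+\frac m4\int_\Sigma e^\psi D^2\psi_s^2U_s^2\le\sigma\E .$$
This proves the claim.\qed

We also need Hardy's inequality: for $a>0$ and $g\in H^1(\R)$,
\begin{equation}\label{hardy}
\|e^{ax}g\|_{L^2(\R)}\le a^{-1}\|e^{ax}g'\|_{L^2(\R)}.
\end{equation}
It follows from $g(x)=-\int_x^{+\infty}g'$ and Young's convolution inequality.

\medskip
\noindent{\sc Proof of Theorem \ref{main} (i).} By comparison, we may take for $U_0$ and $v_0$ the same smooth, compactly supported function. For a unit vector $e$, let $\psi(z)=\kappa\,z\cdot e$. Then \eqref{eikonal} holds with
$$\sigma=\max\Big(\frac{c_0^2+d^2\kappa^2}{2d},\ \frac{D\kappa^2}2\Big).$$
We choose $\kappa=c_0/d$ if $D\le2d$, and $\kappa=c_0/\sqrt{d(D-d)}$ if $D>2d$. In both cases $\sigma=\bar c\kappa$. Proposition \ref{energy} and inequality \eqref{hardy}, applied on the lines parallel to $e$, give
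\begin{equation}\label{L2}
\int_{\R^2}e^{\kappa(z\cdot e-\bar ct)}\big(v^2+|\nabla v|^2\big)\,dz\le C,
\end{equation}
with $C$ independent of $t$ and $e$.

Suppose that $v(z_0,t)\ge\e$, with $t\ge1$ and $|z_0|\ge\bar ct+L$. By Proposition \ref{cauchy} (iii), $v(\cdot,t)\ge\e/2$ in $B_r(z_0)$ for some $r=r(\e)\le1$. Taking $e=z_0/|z_0|$ in \eqref{L2}, we get $\pi r^2\e^2e^{\kappa(L-1)}\le4C$. Thus $L$ is bounded in terms of $\e$.\qed

The same bound holds on the roads: \eqref{L2}, the trace inequality and the last term of $\E$ show that $\int_\Sigma e^{\kappa(z\cdot e-\bar ct)}u^2$ is bounded.

\begin{remark}\rm
For a given direction $e$, the proof allows us to replace $D$ in \eqref{cbar} by $D\sup_\Sigma(\tau\cdot e)^2$, where $\tau$ is the unit tangent. For instance, a square grid has no accelerating effect along its diagonals as long as $D\le4d$.
\end{remark}

\begin{remark}\rm
Suppose that a growth term $\gamma f(U)$, $0\le\gamma\le1$, is added to the equation for $U$. Add $\frac12\gamma md\int_\Sigma e^\psi P(U)^2$ to $\E$. The same computation applies, with $D\psi_s^2+\gamma c_0^2/d\le2\sigma$ as the second condition in \eqref{eikonal}. There is then no acceleration for $D\le(2-\gamma)d$. For KPP terms and a straight road, this is the threshold of \cite{BRR2}.
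\end{remark}

\bio The speed limit involves only the ratio of the two diffusivities and the speed observed away from roads. To use it, one needs neither a map of the roads, nor the exchange rates, nor the growth law at low density.

\section{Parallel roads}

In this section $D>2d$, $\Sigma=\R\times h\Z$ and $\nu/\mu=\varrho h$, for some $\varrho>0$. We shall see that, for small $h$ and large $\mu$, both $U$ and $v$ follow the solution of
\begin{equation}\label{hom}
(1+\varrho)V_t=(d+\varrho D)V_{xx}+dV_{yy}+f(V).
\end{equation}
After rescaling $x$ and $t$, this is the equation without roads. Its spreading speed in the $x$ direction is therefore
\begin{equation}\label{mix}
c_0\,\frac{\sqrt{1+\varrho D/d}}{1+\varrho}.
\end{equation}
We fix $\varrho:=1-2d/D$, for which this quantity equals $\bar c$.

\medskip
\noindent{\sc Proof of Theorem \ref{main} (ii).} By \cite{AW}, there are $\beta<1$, $R>0$ and a function $\chi\in C_c^\infty(B_R)$, $0\le\chi\le\beta$, with the following property. The solution $V$ of \eqref{hom} with datum $\chi$ tends to $1$ uniformly in $\{|x|\le ct,\ |y|\le R\}$, for every $c<\bar c$. We may assume that $\e<\min(1-\beta,\bar c)$. Fix $c\in(\bar c-\e,\bar c)$, and then $T$ so large that
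$$V\ge1-\e/2\quad\text{in }K\times[T,2T],\qquad K:=\{|x|\le cT+R,\ |y|\le R\}.$$
Let $(U,v)$ be the solution of the road-field system with $U_0=v_0=\chi$.

\medskip
\noindent Step 1. {\em For small $h$ and large $\mu$, we have $U,v\ge1-\e$ in $K\times[T,2T]$.}\\
Set $Z:=DV_{xx}-V_t$, so that $V_t-d\Delta V-f(V)=\varrho Z$. All the derivatives of $V$ are bounded for $0\le t\le2T$. Let $q$ be the $1$-periodic function equal to $r(r-1)/(2d)$ for $r\in[0,1]$. It satisfies $q(0)=0$ and $-dq''=\delta_\Z-1$. Define
$$\tilde v:=V+\varrho h^2q(y/h)Z,\qquad\tilde U:=V+Z/\mu .$$
On $\Sigma$ we have $\mu(\tilde U-\tilde v)=Z$, and hence $\nu(\tilde U-\tilde v)=\varrho hZ$. Therefore
\begin{align*}
\tilde U_t-D\tilde U_{xx}&=\mu(\tilde v-\tilde U)+O(1/\mu),\\
\tilde v_t-d\Delta\tilde v-f(\tilde v)&=\varrho Z+\varrho Z(h\delta_\Sigma-1)+O(h)=\nu(\tilde U-\tilde v)\delta_\Sigma+O(h),
\end{align*}
with errors measured in $L^\infty$. Subtract $C(h+1/\mu)e^{(1+\|f'\|_\infty)t}$ from both $\tilde U$ and $\tilde v$. For $C$ large and independent of $h$ and $\mu$, the result is a subsolution on $[0,2T]$, lying below $(U,v)$ at $t=0$. The claim follows by comparison.

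\medskip
\noindent Step 2. {\em Iteration.}\\
Since $1-\e>\beta$, both components are above $\chi(x-a,y)$ at time $T$, for all $|a|\le cT$. The system is invariant under translations in $x$. By induction, the same holds at time $nT$ for all $|a|\le ncT$. Step 1 then gives $v(x,0,t)\ge1-\e$ for $|x|\le(n+1)cT$ and $(n+1)T\le t\le(n+2)T$. As $c>\bar c-\e$, the proof is complete.\qed

\bio Formula \eqref{mix} explains the number $2$. Time spent on the roads increases mobility, but it is lost for reproduction. For small $\varrho$, the relative gain in speed is $\varrho D/(2d)$ and the relative loss is $\varrho$, whatever the growth law. In the best arrangement, a fraction $(D-2d)/(2D-2d)$ of the population is on the roads. This is always less than one half.

\section{Long time behaviour with a single road}

From now on, $\Sigma=\R\times\{0\}$. By parabolic estimates, as in \cite{BRR}, the translates of a solution by $(x_n,0,t_n)$, with $t_n\to+\infty$, converge along a subsequence to an entire solution.

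We use the following fact from \cite[Section 4]{AW}. If $0<c_2<c_0$ and $\beta<1$ is close enough to $1$, then the solution of
\begin{equation}\label{bump}
dq''+c_2q'+f(q)=0,\qquad q(0)=\beta,\quad q'(0)=0
\end{equation}
decreases until it vanishes at some point $\ell>0$. We extend it by $0$ beyond $\ell$.

Call $\beta\in(0,1)$ {\em admissible} if $f>0$ in $[\beta,1)$ and there is a Lipschitz function $\eta\ge0$ on $\R$, positive exactly on a bounded interval, with $\max\eta=\beta$ and $d\eta''+f(\eta)\ge0$ in the weak sense. All $\beta$ close to $1$ are admissible: take $\eta(y)=q(|y|)$. In the monostable case, all small $\beta$ are admissible too: take one arch of a cosine of long period.

\begin{lemma}\label{liouville}
Let $(U,v)$ be an entire solution with values in $[0,1]$. If $v\ge\beta$ in a half-plane $\{y\ge R\}$ for all times, with $\beta$ admissible, then $(U,v)\equiv(1,1)$.
\end{lemma}

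\pf Translate $\eta$ so that its support lies in $\{y>|R|\}$. Then $(0,\eta(y))$ is a stationary subsolution that lies below $(U,v)$ at all times. The solution starting from it is independent of $x$, and increases to a steady state $(U_\infty,V(y))$. By comparison from time $-n$, with $n\to+\infty$, we have $(U,v)\ge(U_\infty,V)$.

The equation on the road gives $U_\infty=V(0)$. The exchange term thus vanishes, and $dV''+f(V)=0$ on the whole line, with $V>0$. Sliding $\eta$ and using the strong maximum principle, we find that $V$ is above all translates of $\eta$. So $\beta\le V\le1$. Then $V$ is concave and bounded, hence constant, and $V\equiv1$.\qed

\begin{proposition}\label{spread}
For $0<c<c_0$, there are $\beta<1$ and $R>0$ with the following property. If $v(\cdot,t_0)\ge\beta$ in $B_R$ for some $t_0$, then $(U,v)\to(1,1)$ uniformly in $|z|\le ct$. In particular, every invading solution has this behaviour for all $c<c_0$.
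\end{proposition}

\pf Take $c<c_1<c_2<c_0$, and $q$ as in \eqref{bump} with $\beta$ admissible. Set $r_0:=d/(c_2-c_1)$ and $Q(z):=q((|z|-r_0)_+)$. Since $q'\le0$,
$$d\Delta Q+\xi\cdot\nabla Q+f(Q)\ge0\qquad\text{for all }|\xi|\le c_1 .$$
Hence $(0,Q(z-z_0-\xi t))$ is a subsolution as long as its support avoids the road. Let $r_1:=r_0+\ell+1$ and $R:=2r_1$. Starting at time $t_0$ from the centres $(0,\pm r_1)$, we obtain
$$v(z,t)\ge\beta\qquad\text{if }|y|\ge r_1\text{ and }|z|\le c_1(t-t_0)-r_1 .$$
Now take $t_n\to+\infty$ and $|z_n|\le ct_n$, and pass to the limit in the translates. If $y_n$ is bounded, the limit is $(1,1)$ by Lemma \ref{liouville}. If $|y_n|\to+\infty$, the limit is an entire solution of $v_t=d\Delta v+f(v)$ with $\beta\le v\le1$, and it equals $1$ by comparison with the ODE.\qed

Theorem \ref{single} (i) follows from this proposition and Theorem \ref{main} (i).

\section{Acceleration by a single road}\label{sec:acc}

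We now prove Theorem \ref{single} (ii). Throughout this section, $D>2d$.

\medskip
\noindent{\it Case 1: pulled fronts.} For small $r_0>0$, we have $f(r)\ge f'(0)r(1-r/r_0)$ on $[0,r_0]$. The right-hand side is a KPP term with the same speed $c_0$. By \cite[Theorem 1.1]{BRR}, the road-field system with this reaction term has a speed $c_*>c_0$ along the road: for $c<c_*$ and each $y$, its nontrivial solutions tend to $r_0$ uniformly in $|x|\le ct$. By comparison, every limit of an invading solution along points $|x_n|\le ct_n$ satisfies $v\ge r_0$. It equals $(1,1)$ by Lemma \ref{liouville}.

\medskip
\noindent{\it Case 2: pushed fronts.} We construct a subsolution close to a planar front, slightly tilted so that its tip is on the road. Set
$$p:=-\phi',\qquad\L:=d\partial_{\zeta\zeta}+c_0\partial_\zeta+f'(\phi),\qquad\omega(\zeta):=\frac1{1+e^{\alpha\zeta}} .$$
Then $\L p=0$. The derivatives of $p$ are $O(p)$, and those of $\omega$ are $O(\omega)$. By \eqref{alpha}, $p/\omega$ tends to $0$ exponentially at $\pm\infty$, and $\phi/\omega$ does so at $+\infty$. The limits of $\L\omega/\omega$ at $\pm\infty$ are $f'(0)-c_0^2/4d$ and $f'(1)$, which are both negative. Hence there are $\gamma,C_0>0$ such that
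\begin{equation}\label{omega}
\L\omega\le-2\gamma\omega+C_0p .
\end{equation}

A road carrying the profile $\phi(x-c_0t)$ releases into the field a flux proportional to
$$J:=D\phi''+c_0\phi'=-Dp'-c_0p .$$
For the scalar product $\langle g_1,g_2\rangle:=\int_\R g_1g_2e^{2\alpha\zeta}d\zeta$, we have $\langle p',p\rangle=-\alpha\langle p,p\rangle$. Therefore
\begin{equation}\label{j}
\langle J,p\rangle=j\langle p,p\rangle,\qquad j:=\alpha(D-2d)>0 .
\end{equation}
This is where the threshold enters. The component of $J$ orthogonal to $p$ only perturbs the front near the road, as the next lemma shows. It is proved in Appendix \ref{app}.

\begin{lemma}\label{corrector}
There is a smooth function $W(\zeta,y)$ on $\R\times[0,+\infty)$ such that
$$\L W+dW_{yy}=0,\qquad-2dW_y(\zeta,0)=J-jp .$$
For all small $b>0$, $W$ and its first and second derivatives are $O(\omega e^{-by})$, and $e^{by}W/\omega\to0$ as $|\zeta|\to+\infty$, uniformly in $y$.
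\end{lemma}

Fix such a $b$ with $db^2\le\gamma$, and set $A:=C_0/(db^2)$. Fix $0<k<j/2d$, and then $\e>0$ with $2dk+2dbA\e\le j$. By \eqref{omega}, the function $W_1:=W+\e e^{-by}(Ap-\omega)$ satisfies
\begin{equation}\label{W1}
\L W_1+d\partial_{yy}W_1\ge\e\gamma\omega e^{-by},\qquad-2d\partial_yW_1(\zeta,0)\le J-2dkp-2db\e\omega .
\end{equation}
For small $m=\nu/\mu$, let
$$\sin\vartheta=km,\qquad c_1:=c_0-m^3,\qquad\zeta:=x\cos\vartheta+y\sin\vartheta-c_1t .$$
We define, for $y\ge0$,
$$\ul v:=\phi(\zeta)+mW_1(\zeta,y)-m^4\omega(\zeta),\qquad Y:=J-db\e\omega,\qquad\ul U:=\ul v|_{y=0}+\frac{Y(\zeta)}\mu,$$
and we extend $\ul v$ evenly in $y$. Along the road, this pair travels with speed
$$\frac{c_1}{\cos\vartheta}=c_0\Big(1+\frac{k^2m^2}2\Big)+O(m^3)>c_0 .$$
Below, the constants $C$ and the terms $O(\cdot)$ are independent of $m$ and $\mu$.

\medskip
\noindent Step 1. {\em $(\ul U,\ul v)$ is a subsolution if $m$ and $1/\mu$ are small.}\\
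In the variables $(\zeta,y)$, the Laplacian is $\partial_{\zeta\zeta}+2km\partial_{\zeta y}+\partial_{yy}$. Expanding $f$ around $\phi$ and using \eqref{front}, we get, for $y>0$,
\[\begin{split}
\ul v_t-d\Delta\ul v-f(\ul v)={}&-m^3p-m(\L W_1+d\partial_{yy}W_1)+m^4\L\omega\\
&+O\big((m^2e^{-by}+m^7)\omega\big).
\end{split}\]
By \eqref{omega} and \eqref{W1}, this is at most
$$-(m^3-C_0m^4)p-(\e\gamma m-Cm^2)\omega e^{-by}-(2\gamma m^4-Cm^7)\omega\le0 .$$
At $y=0^+$, with the derivative of $\ul v$ taken at fixed $x$, \eqref{W1} gives
\[\begin{split}
-2d\,\partial_y\ul v&=2dkmp-2dm\,\partial_yW_1+O(m^2\omega)\\
&\le m(J-2db\e\omega)+Cm^2\omega\le mY=\nu(\ul U-\ul v).
\end{split}\]
Finally, on the road,
$$\ul U_t-D\ul U_{xx}-\mu(\ul v-\ul U)=-J+Y+O\big((m+1/\mu)\omega\big)\le0,$$
because $Y-J=-db\e\omega$. These are the three required inequalities.

\medskip
\noindent Step 2. {\em There are $\delta,R>0$ such that $\ul U,\ul v\le1-\delta$ everywhere and $\ul U,\ul v\le0$ for $\zeta\ge R$.}\\
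By Lemma \ref{corrector}, $W_1$ and $Y$ are negative for $|\zeta|\ge R_1$, with $R_1$ independent of $m$ and $\mu$. There we have $\ul U,\ul v\le\phi-m^4\omega$. This function is bounded away from $1$, and negative for large $\zeta$. For $|\zeta|\le R_1$, we have $\ul U,\ul v\le\phi(-R_1)+C(m+1/\mu)<1$.

\medskip
\noindent Step 3. {\em Comparison in a sector.}\\
Let $(U,v)$ be invading. Since $c_1<c_0$, Proposition \ref{spread} provides $t_0$ such that
$$U(\cdot,t+t_0),\ v(\cdot,t+t_0)\ge1-\delta\qquad\text{for }t\ge0,\ |z|\le c_1t+R/\cos\vartheta .$$
Consider the sector $S:=\{|y|<x\tan\vartheta\}$. In $S$ we have $\zeta\ge|z|\cos\vartheta-c_1t$, and on $\partial S$ we have $\zeta=|z|-c_1t$. By Step 2, $(\ul U,\ul v)$ lies below $(U,v)(\cdot,t+t_0)$ at $t=0$ in $S$, and for all $t\ge0$ on $\partial S$. By Proposition \ref{cauchy} (i), it does so throughout $S$.

Let $c_0<c<c_1/\cos\vartheta$, $t_n\to+\infty$ and $0\le x_n\le ct_n$. If $x_n$ is bounded, the translates of $(U,v)$ by $(x_n,0,t_n)$ tend to $(1,1)$, as the solution is invading. If $x_n\to+\infty$, any limit satisfies $v\ge1-Cm$ everywhere, because $\zeta\to-\infty$ along the sequence. It equals $(1,1)$ by Lemma \ref{liouville}. Negative $x$ are treated by reflection. This ends the proof of Theorem \ref{single} (ii).\qed

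\bio A road takes individuals from behind the front and releases them ahead of it. Identity \eqref{j} weighs each individual by its influence on the position of the front. The balance changes sign at $D=2d$, whatever the profile of the front.

\section{Pushed fronts near the threshold}

\noindent{\sc Proof of Theorem \ref{single} (iii).} By Theorem \ref{main} (i), we may assume that $2d<D\le3d$. As before, we take a smooth, compactly supported initial datum. We use $\E$ with
$$\psi=2\alpha x,\qquad\sigma=c_0^2/d,$$
and we write $\|\cdot\|$ for the norm of $L^2(\R,e^{2\alpha x}dx)$. Constants may depend on $f,d,\mu,\nu$, but not on $D$. Proposition \ref{energy}, with a larger $\sigma$, shows that $\E$ is locally bounded in time. By \eqref{hardy}, so is $\int e^{2\alpha x}v^2$.

Completing the squares in \eqref{identity}, we see that the integrand of $\sigma\E-\E'$ is $e^{\psi}$ times
$$\Big(v_t-\frac{c_0}2(P(v)-v_x)\Big)^2+\frac{c_0^2}4(v_x+P(v))^2+\frac{c_0^2}2v_y^2$$
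in the field, and $e^\psi$ times
$$m(U_t+D\alpha U_x)^2+\frac{\sigma\nu}2(U-v)^2-mD\alpha^2(D-2d)U_x^2$$
on the road. More precisely, this is so in $\{\psi<n\}$ for the truncated weight $\min(\psi,n)$, and both integrands are nonnegative in $\{\psi>n\}$. Set
\[\begin{split}
N^2:={}&\int_{\R^2}e^{2\alpha x}\big((v_x+P(v))^2+v_y^2\big)\\
&+\|U_t+D\alpha U_x\|^2+\|U-v|_{y=0}\|^2 .
\end{split}\]
Letting $n\to+\infty$, we obtain, for some $k_0>0$,
\begin{equation}\label{dissip}
e^{-\sigma T}\E(T)+k_0\int_0^Te^{-\sigma t}N^2\,dt\le\E(0)+C(D-2d)\int_0^Te^{-\sigma t}\|U_x\|^2dt .
\end{equation}
We claim that, for almost every $t$,
\begin{equation}\label{coercive}
\|U_x\|\le CN .
\end{equation}
If so, \eqref{dissip} gives $\E(T)\le e^{\sigma T}\E(0)$ as soon as $D-2d$ is small. Since $\sigma=2\alpha c_0$, we then conclude as in Section \ref{sec:limit}, and by reflection for $x<0$. It remains to prove \eqref{coercive}. The idea is that, when $N$ is small, the road imposes the decay rate $\alpha$ while the field imposes the larger rate $\lambda$.

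\medskip
\noindent Step 1. {\em The road.}\\
Let $g:=U_x+\alpha U$. The equation for $U$ reads $Dg_x=(U_t+D\alpha U_x)+\mu(U-v)$. By \eqref{hardy},
\begin{equation}\label{g}
\|g\|\le CN .
\end{equation}

\noindent Step 2. {\em The field.}\\
Let $\bar v(x):=\int_0^1v(x,y)\,dy$. We have $\|v(\cdot,y)-\bar v\|\le N$ for $0\le y\le1$, and $P$ is Lipschitz. Hence
\begin{equation}\label{vbar}
\|\bar v-U\|+\|\bar v_x+P(\bar v)\|\le CN .
\end{equation}
Since $\int e^{2\alpha x}\bar v\bar v_x=-\alpha\|\bar v\|^2$, it follows that
$$\int_\R e^{2\alpha x}\bar v\,\big(P(\bar v)-\alpha\bar v\big)\le CN\|\bar v\| .$$
By \eqref{alpha}, there are $k_1>0$ and $r_0\in(0,1)$ such that $P(r)-\alpha r\ge k_1r$ on $[0,r_0]$. Thus
\begin{equation}\label{gap}
k_1\|\bar v\|^2\le CN\|\bar v\|+C\int_{\{\bar v>r_0\}}e^{2\alpha x}dx .
\end{equation}

\noindent Step 3. {\em The last integral is at most $CN^2$.}\\
Where $\bar v>r_0$, either $|\bar v-U|>r_0/2$ or $U>r_0/2$. The first set has weighted measure at most $CN^2$, by \eqref{vbar}. Choose $a>0$ with $e^{\alpha a}r_0=4$. Since $U\le1$, on the second set we have
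$$1\le e^{\alpha a}U(x)-U(x-a)=\int_0^ae^{\alpha(a-r)}g(x-r)\,dr .$$
The norm of the right-hand side is at most $CN$, by \eqref{g}. So this set also has weighted measure at most $CN^2$.

Now \eqref{gap} gives $\|\bar v\|\le CN$. Then $\|U\|\le CN$ by \eqref{vbar}, and \eqref{coercive} follows from \eqref{g}.\qed

\bio A pulled invasion is driven by its sparse leading edge, and it benefits from any road with $D>2d$. A pushed invasion is driven by the whole front. The exchanges distort that front, and the road must exceed the threshold by a definite amount to make up for this.

\section{Conclusion}

We have found the supremum of the invasion speed over all road networks and all exchange rates, for monostable, ignition and bistable growth. It is the speed $\bar c$ of \eqref{cbar}, and it is approached by parallel roads. Roads bring no gain when $D\le2d$. For large $D$, $\bar c\sim c_0\sqrt{D/4d}$, which gives the best possible prefactor of $\sqrt D$.

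For a single road, the condition $D>2d$ is necessary for acceleration, and it is sufficient for suitable exchange rates. It is sufficient for all exchange rates exactly when the front is pulled. We have not determined the speed produced by a given network, nor the exact threshold of a pushed front for given $\mu$ and $\nu$.

\appendix
\section{The corrector}\label{app}

\noindent{\sc Proof of Lemma \ref{corrector}.} The operator $-\L$ is self-adjoint for $\langle\cdot,\cdot\rangle$. Multiplication by $e^{\alpha\zeta}$ turns it into $-d\partial_{\zeta\zeta}+c_0^2/4d-f'(\phi)$. As the front is pushed, this potential has positive limits at $\pm\infty$. So the essential spectrum is positive, and the positive eigenfunction $p$ is the ground state. Hence $-\L\ge db_0^2$ on $p^\perp$, for some $b_0>0$.

By \eqref{j}, the function $g:=J-jp$ lies in $p^\perp$. It is $O(p)$, together with all its derivatives. With $B:=(-\L/d)^{1/2}$ on $p^\perp$, we set
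$$W(\cdot,y):=(2dB)^{-1}e^{-yB}g .$$
This function solves the required boundary value problem. For $b<b_0$, the function $e^{\alpha\zeta+by}W$ is in $L^2(\R\times\R_+)$. By local elliptic estimates up to the boundary, it is bounded in $C^2$ and tends to $0$ as $\zeta\to+\infty$, uniformly in $y$. This proves the stated bounds on every region $\{\zeta\ge-R\}$.

Choose $R$ such that $f'(\phi)\le f'(1)/2$ for $\zeta\le-R$. Take $b$ so small that $2db^2+c_0b+f'(1)/2<0$ and $|g|\le Ce^{b\zeta}$ for $\zeta\le-R$. For $M$ large and any $\delta>0$, the function
$$\overline W:=Me^{b\zeta-by}+\delta e^{-2\alpha\zeta}$$
satisfies $\L\overline W+d\overline W_{yy}<0$ for $\zeta<-R$, and $-2d\overline W_y>|g|$ at $y=0$. It is above $|W|$ for $\zeta=-R$, and also at infinity, because $|W|\le Ce^{-\alpha\zeta-by}$. Applying the maximum principle and letting $\delta\to0$, we get $|W|\le Me^{b\zeta-by}$ for $\zeta\le-R$. Local elliptic estimates give the same decay for the derivatives. Since $\omega(-\infty)=1$, the lemma is proved.\qed

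\end{document}
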